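\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Op}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\dN}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sft}{\mathsf t}
\newcommand{\fre}{\mathfrak e}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On resonances of Smilansky Hamiltonian and the onset of irreversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

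\begin{document}

\begin{abstract}
We study the Smilansky Hamiltonian near the critical coupling $\eps=1$, at which the model becomes irreversible. Put $\om=\sqrt{1-\eps^2}$. We prove that as $\eps\to1-$ its resonances condense onto the real axis with spacing $2\om$. On every sheet at a finite distance from the physical one, we express their positions and widths through a reflection amplitude of the critical model. We identify the mechanism by which poles emerge from inner points of the continuous spectrum, and show that this happens infinitely many times. The non-unitary critical scattering matrix is the weak limit of the unitary sub-critical ones, and for every initial state we find the limiting decay law on the time scale $\pi/\om$. Finally, the bound states survive the transition as resonances: on both sides of it the lowest poles are $(2j-1+2^{-1/2}+o(1))\om$. The main tool is a two-scale limit theorem for the Weyl function of a Jacobi recurrence.
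\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the self-adjoint operator $\Op_\eps$ in $L^2(\dR^2)$ given by the formal differential expression
\begin{equation}\label{eq:formal}
-\partial_x^2+\tfrac12\big(-\partial_y^2+y^2\big)+\sqrt2\,\eps y\,\delta(x),
\end{equation}
for couplings close to the critical value $\eps=1$. It describes a particle on the line interacting with a single oscillator. Smilansky~\cite{Sm04} proposed it as a model of irreversibility: by his formal computation, the scattering matrix is unitary only for $\eps<1$. Solomyak~\cite{S04} showed that the number of bound states diverges as $\eps\to1-$. Naboko and Solomyak~\cite{NS06} found an extra branch of absolutely continuous spectrum for $\eps\ge1$. Guarneri~\cite{G11} proved, for a particle on a circle and $\eps>1$, that this branch describes the capture of the particle by an ever more excited oscillator.

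Resonances of $\Op_\eps$ were introduced by Exner, Lotoreichik and Tater~\cite{ELT16}, who obtained resonance free regions and the asymptotics as $\eps\to0+$. Their computations~\cite{ELT17} for stronger coupling show poles returning to the real axis, and two further poles emerging from inner points of the continuous spectrum. The origin of the latter is left open in~\cite{ELT16}, and it is conjectured in~\cite{ELT17} that there are more of them; see also the survey~\cite{E20}. Behind these problems lies the question raised by the model itself: how does unitary scattering turn into irreversible capture?

We answer these questions by describing the resonances, the scattering matrix and the time evolution as $\eps\to1-$. The picture is as follows. A captured particle travels along the half-line $x=0$, $y<0$, and comes back after the time $\pi/\sqrt{1-\eps^2}$. On each return it is either released or reflected. This produces a string of narrow resonances. At the critical coupling the return time is infinite, the string merges into a continuum, and the capture is permanent.

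Several ideas are borrowed. The effective oscillator of frequency $\sqrt{1-\eps^2}$ appears in the band approximation of~\cite{G11}. Our reduction to a Jacobi matrix with linear entries is a variant of the one in~\cite{NS06}, where solutions are analysed at fixed $\eps$; see~\cite{NS19} for related critical Jacobi matrices. Strings of Fabry--Perot type are known for long periodic samples~\cite{K16}. In the physics of the compound nucleus, a non-unitary scattering matrix is traditionally obtained by averaging over resonances~\cite{FW55,M67}. What is needed here, and is new, is control of the solutions that is uniform up to the critical coupling.

\subsection*{Notations}
We write $\dN_0=\dN\cup\{0\}$ and $\dC_\pm=\{\pm\Im\lm>0\}$. Inner products are linear in the first argument. The \emph{thresholds} are $\nu_n=n+\frac12$. We put $I_M=(\nu_M,\nu_{M+1})$ for $M\in\dN_0$, and $I_{-1}=(0,\nu_0)$. The root $r_n(\lm)=(\nu_n-\lm)^{1/2}$ has positive real part. Thus $r_n(\mu+\ii0)=-\ii k_n$ for $\mu>\nu_n$, where $k_n=(\mu-\nu_n)^{1/2}$. We set
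\[
\om=\sqrt{1-\eps^2},\quad T=\pi/\om\quad(\eps<1),\qquad\qquad \om=-\ii\sqrt{\eps^2-1}\quad(\eps>1).
\]
The symbol $\parallel$ means proportionality of non-zero vectors.

\subsection{Smilansky Hamiltonian}
Expansion in the Hermite functions of $y$ identifies $L^2(\dR^2)$ with $\cH=\ell^2(\dN_0;L^2(\dR))$. The operator acts as $\Op_\eps\{u_n\}=\{-u_n''+\nu_nu_n\}$ on $\dR\setminus\{0\}$. Its domain consists of those $\{u_n\}\in\cH$ for which this sequence is in $\cH$, $u_n\in H^1(\dR)\cap H^2(\dR\setminus\{0\})$, and
\[
u_n'(0+)-u_n'(0-)=\eps\big(\sqrt{n+1}\,u_{n+1}(0)+\sqrt n\,u_{n-1}(0)\big),\qquad n\in\dN_0.
\]
By $\cD$ we denote the dense set of vectors with finitely many non-zero components, all in $C_0^\infty(\dR\setminus\{0\})$. The following facts are taken from~\cite{S04,NS06}.

\begin{prop}\label{prop:known}
The operator $\Op_\eps$ is self-adjoint for all $\eps>0$.
\begin{enumerate}
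\item[(i)] For $\eps<1$ it is positive and its essential spectrum is $[\nu_0,\infty)$. The number of its eigenvalues is asymptotic to $1/(4\om)$ as $\eps\to1-$.
\item[(ii)] For $\eps\ge1$ it has no eigenvalues. Its spectrum is $[0,\infty)$ for $\eps=1$ and $\dR$ for $\eps>1$.
\end{enumerate}
\end{prop}

As in~\cite{ELT16}, the sheets at a finite distance from the physical one are labelled by finite sets $E\subset\dN_0$. The sheet $Z_E$ is a copy of $\dC\setminus[\nu_0,\infty)$ on which $r_n$ is replaced by $\sigma_nr_n$, with $\sigma_n=-1$ for $n\in E$ and $\sigma_n=1$ otherwise. Its halves are denoted by $Z_E^\pm$. The physical sheet is $Z_\varnothing$, and $Z_{\{0\}}$ is called the \emph{second sheet}. Continuation across $I_M$ gives the chart
\[
\Omega_{E,M}=Z_E^+\cup I_M\cup Z_{E'}^-,\qquad E'=E\,\triangle\,\{0,\dots,M\}.
\]
The substitution $u_n=(-1)^nc_ne^{-\sigma_nr_n|x|}$ turns the matching conditions into
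\begin{equation}\label{eq:R}
2\sigma_nr_n(\lm)\,c_n=\eps\big(\sqrt{n+1}\,c_{n+1}+\sqrt n\,c_{n-1}\big).
\end{equation}
Let $p^E$ be the solution for $n\ge0$ with $p_0^E=1$, and let $p=p^\varnothing$. A sequence is \emph{decaying} if $\sum\nu_n^{-1/2}|c_n|^2<\infty$. For $\eps<1$, a point $\lm\in Z_E$ is a pole of the continued resolvent, that is, a \emph{resonance}, if and only if $p^E$ is decaying. This is~\cite[Thm.~2.4]{ELT16} after a diagonal rescaling; cf.\ Lemma~\ref{lem:weyl}\,(i). The set of these points is denoted by $\cR_E(\eps)$, and it is symmetric with respect to $\dR$. We use the same condition on the cuts $I_M\subset\Omega_{E,M}$. It also defines $\cR_E(1)\subset\dC\setminus[0,\infty)$.

\subsection{Main results}
We begin with the bottom of the spectrum, where both sides of the transition can be treated at once.

\begin{thm}\label{thm:bound}
Let $J\in\dN$ and let $\eps\ne1$ be sufficiently close to $1$. Then the functions $\langle(\Op_\eps-\lm)^{-1}\psi,\psi'\rangle$, $\psi,\psi'\in\cD$, continue meromorphically from $\dC_+$ to the disc $|\lm|<2J|\om|$. Altogether they have exactly $J$ poles in it, and these satisfy
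\[
\lm_j(\eps)=\Big(2j-1+\frac1{\sqrt2}+o(1)\Big)\om,\qquad j=1,\dots,J,\quad\eps\to1\pm.
\]
\end{thm}

For $\eps<1$ these poles are the lowest eigenvalues. For $\eps>1$ they are resonances close to the negative imaginary axis. Thus the ladder of bound states turns by a right angle at the transition.

The other results are stated in terms of the critical model. Let $\eps=1$ and $\lm=\mu+\ii0$ with $\mu>0$. By Lemma~\ref{lem:jost} below there are continuous functions $A_E$, $B_E$ such that
\begin{equation}\label{eq:AB}
p_n^E=A_E(\mu)e^{\ii\vartheta_n}+B_E(\mu)e^{-\ii\vartheta_n}+o(1),\qquad\vartheta_n=2\sqrt{\mu n}+\tfrac\pi4,\quad n\to\infty.
\end{equation}
The first term is a wave escaping towards high oscillator levels, and the second one is a returning wave. We call $\rho_E=A_E/B_E$ the \emph{reflection amplitude} and put $\rho=\rho_\varnothing$. Whether $|\rho_E|$ exceeds $1$ is decided by a finite sum:
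\begin{equation}\label{eq:Phi}
\tfrac12\sqrt\mu\,\big(|B_E|^2-|A_E|^2\big)=\Phi_E(\mu):=\sum_{\nu_n<\mu}\sigma_nk_n|p_n^E|^2 .
\end{equation}
In particular $B_\varnothing\neq0$, $|\rho|=1$ on $(0,\nu_0]$, and $|\rho|<1$ on $(\nu_0,\infty)$.

\begin{thm}\label{thm:res}
Let $E\subset\dN_0$ be finite.
\begin{enumerate}
\item[(i)] The zeros of $A_EB_E$ form a closed null subset of $(0,\infty)$. Let $K\subset I_M$, $M\ge-1$, be a compact interval free of them, and fix a continuous branch of $\log\rho_E$ near $K$. Then there is $\delta>0$ such that, for $\eps<1$ close to $1$, the chart $\Omega_{E,M}$ contains simple resonances
\begin{equation}\label{eq:string}
\lm_j^E(\eps)=2j\om+\frac{\ii\om}\pi\log\rho_E(2j\om)+o(\om),\qquad j\in\dN,\ \operatorname{dist}(2j\om,K)\le\delta.
\end{equation}
They are continuous in $\eps$, and the remainder is uniform in $j$. There are no other resonances with $\Re\lm\in K$ and $|\Im\lm|\le\delta$.
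\item[(ii)] The sets $\cR_E(\eps)$, $\eps\in(0,1]$, lie in a disc depending only on $E$. As $\eps\to1-$, they converge with multiplicities to the discrete set $\cR_E(1)$, locally in $\dC\setminus[0,\infty)$. They accumulate at every point of $[0,\nu_0]\cup\{\Phi_E<0\}$ and at no point of $\{\Phi_E>0\}$.
\item[(iii)] For $E=\{L,L+1\}$ and $L\to\infty$, the set $\cR_E(1)$ contains a point $L\big(\frac{31+3\sqrt7\,\ii}{32}+o(1)\big)$. Hence not all poles return to the real axis.
\end{enumerate}
\end{thm}

Take $E=\varnothing$ in~\eqref{eq:string}. For $M=-1$ we obtain the eigenvalues, and this proves the asymptotic equidistance seen in~\cite{ELT17}. For $M\ge0$ we obtain the resonances just below the continuous spectrum. Their widths $2|\Im\lm_j^\varnothing|$ are asymptotic to
\begin{equation}\label{eq:width}
\Gamma_\eps(\mu)=-T^{-1}\log|\rho(\mu)|^2,\qquad\mu=2j\om.
\end{equation}

As $\eps$ grows, the string~\eqref{eq:string} slides to the left. It has to cross the real axis wherever $\Phi_E$ changes sign. This is the origin of the poles which do not come from thresholds.

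\begin{thm}\label{thm:birth}
\begin{enumerate}
\item[(i)] Let $E=\{0\}$ and $\eps\in(0,1)$. A point $\mu\in I_M\subset\Omega_{E,M}$, $M\ge0$, is a resonance if and only if
\[
\mu=\mu_\eps:=1+\tfrac14\sqrt{4+\eps^4}
\]
and $\mu_\eps$ is an eigenvalue of the Hamiltonian obtained from $\Op_\eps$ by deleting the modes $n=0,1,2$. This happens exactly along a sequence $\eps_1<\eps_2<\dots\to1$. At each $\eps_j$ a simple pole crosses the real axis transversally and enters the second sheet. For some $C\in\dR$,
\[
\frac{4+\sqrt5}{4\sqrt{1-\eps_j^2}}=2j+C+o(1),\qquad j\to\infty.
\]
\item[(ii)] Let $0\in E$; this covers all sheets adjacent to the physical one. Then $\Phi_E$ changes sign from negative to positive at some $\mu_*>\nu_0$ which is not a threshold. For every large $j$ the pole $\lm^E_j(\eps)$ crosses the real axis near $\mu_*$ and enters $Z_E$, at couplings satisfying $\sqrt{1-\eps^2}\sim\mu_*/(2j)$.
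\end{enumerate}
\end{thm}

An exact criterion valid on every sheet is given in Lemma~\ref{lem:real}. As a check, not used in the proofs, a rough numerical evaluation of it gives $\sqrt2\,\eps_1\approx1.29$, and $\sqrt2\,\eps\approx1.19$ for $E=\{0,1\}$. The values found in~\cite{ELT17} are $1.287$ and $1.19$.

Our last result concerns the dynamics. Waves odd in $x$ are not scattered. For $\mu\in I_M$, $M\ge0$, consider the even stationary solutions
\[
(-1)^nu_n=\begin{cases}k_n^{-1/2}\big(\mathfrak a_ne^{-\ii k_n|x|}+\mathfrak b_ne^{\ii k_n|x|}\big),&n\le M,\\ c_ne^{-r_n|x|},&n>M.\end{cases}
\]
Here $c$ is decaying if $\eps<1$, and $c_n={\rm const}\cdot e^{\ii\vartheta_n}+o(1)$ if $\eps=1$. The \emph{scattering matrix} is defined by $\mathfrak b=S_\eps(\mu)\mathfrak a$. With $\varphi_n(\mu)=p_n/B_\varnothing$, taken at $\eps=1$ and $\lm=\mu+\ii0$, we set
\begin{gather*}
\sft(\mu)=\big\{(2k_n)^{1/2}\mu^{-1/4}\varphi_n(\mu)\big\}_{n\le M},\\
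(\cF\psi)(\mu)=(4\pi\sqrt\mu)^{-1/2}\sum_n(-1)^n\varphi_n(\mu)\int_\dR e^{-r_n(\mu+\ii0)|x|}\psi_n(x)\,\dd x,\qquad\psi\in\cD.
\end{gather*}

\begin{thm}\label{thm:dyn}
\begin{enumerate}
\item[(i)] The matrix $S_\eps$ is unitary for $\eps<1$, while $S_1^*S_1=I-\bar\sft\,\sft^\top$ with $|\sft|^2=1-|\rho|^2>0$. As $\eps\to1-$, locally uniformly in $I_M$,
\begin{equation}\label{eq:S}
S_\eps(\mu)=S_1(\mu)+\sum_{j\ge1}e^{\ii jT\mu}\rho(\mu)^{j-1}\,\sft(\mu)\sft(\mu)^\top+o(1).
\end{equation}
In particular, $S_\eps\to S_1$ in the weak-$*$ topology of $L^\infty(I_M)$.
\item[(ii)] The map $\cF$ extends to a contraction from $\cH$ to $L^2(0,\infty)$. Let $\psi\in\cH$, $R>0$ and $\ell\in\dN_0$. Let $t=t(\eps)$ satisfy $t-\ell T\to+\infty$ and $(\ell+1)T-t\to+\infty$. Then
\begin{equation}\label{eq:decay}
\lim_{\eps\to1-}\big\|\mathbf 1_{|x|<R}\,e^{-\ii t\Op_\eps}\psi\big\|^2=\int_0^\infty|\rho(\mu)|^{2\ell}\,|\cF\psi(\mu)|^2\,\dd\mu.
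\end{equation}
Moreover, $\|\mathbf 1_{|x|<R}\,e^{-\ii t\Op_1}\psi\|^2\to\|\cF\psi\|^2$ as $t\to+\infty$.
\end{enumerate}
\end{thm}

By~\eqref{eq:S}, the probability missing at $\eps=1$ is carried for $\eps<1$ by echoes delayed by $T,2T,\dots$. Since $|\rho|^{2\ell}=e^{-\Gamma_\eps\ell T}$, formula~\eqref{eq:decay} is an exponential decay law, in steps of length $T$, whose rates are the widths~\eqref{eq:width}. Irreversible capture is the first step of this staircase, which becomes infinitely long at $\eps=1$.

We do not estimate the rate in the remainders. Nor do we locate individual poles of the string next to the thresholds or to the possible zeros of $A_EB_E$.

\subsection*{Structure of the paper}
Section~\ref{sec:W} expresses the resonances and the resolvent through a Weyl function. Its two-scale limit is found in Section~\ref{sec:two}. Theorems~\ref{thm:res}, \ref{thm:birth} and~\ref{thm:dyn} are derived from this limit in Sections~\ref{sec:loc}, \ref{sec:birth} and~\ref{sec:dyn}. Theorem~\ref{thm:bound} is proven in Section~\ref{sec:bound}. Appendix~\ref{app} contains the computations for a solvable comparison model.

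\section{Wronskian-type conditions}\label{sec:W}

The Wronskian $W(c,c')=\eps\sqrt n\,(c_{n-1}c'_n-c_nc'_{n-1})$ of two solutions of~\eqref{eq:R} does not depend on $n$. Multiplying~\eqref{eq:R} by $\bar c_n$ we get Green's identity
\begin{equation}\label{eq:green}
\eps\sqrt{n+1}\,\Im(c_{n+1}\bar c_n)-\eps\sqrt n\,\Im(c_n\bar c_{n-1})=2\Im(\sigma_nr_n)\,|c_n|^2 .
\end{equation}
Define $g_n>0$ by $g_n^2=\sqrt2\,\Gamma(\frac n2+1)/\Gamma(\frac n2+\frac12)$. Then $g_ng_{n-1}=\sqrt n$, and Stirling's series gives $g_n^2=\sqrt{\nu_n}\,(1+\frac1{16}\nu_n^{-2}+\dots)$. For $\sigma_n=1$ the substitution $c_n=g_nv_n$ turns~\eqref{eq:R} into
\begin{equation}\label{eq:V}
\eps(n+1)v_{n+1}+\eps n\,v_{n-1}=\big(2n+1-\lm+V_n(\lm)\big)v_n,
\end{equation}
where
\[
V_n(\lm)=2r_ng_n^2-2\nu_n+\lm=\frac{1-2\lm^2}{8n}+O(n^{-2}).
\]
This extends to a full asymptotic expansion in $1/n$, locally uniform in $\lm$, with coefficients polynomial in $\lm$. The sequence $c$ is decaying if and only if $v\in\ell^2$. In the new variables the Wronskian is $W_n(v,v')=\eps n(v_{n-1}v'_n-v_nv'_{n-1})$, and we use this notation for arbitrary sequences. Dropping $V_n$ gives the \emph{comparison recurrence}
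\begin{equation}\label{eq:comp}
\eps(n+1)h_{n+1}+\eps n\,h_{n-1}=(2n+1-\lm)h_n,\qquad n\ge1.
\end{equation}
If $v$ solves~\eqref{eq:V} and $h$ solves~\eqref{eq:comp}, then
\begin{equation}\label{eq:dW}
W_{n+1}(v,h)-W_n(v,h)=-V_nv_nh_n .
\end{equation}

\begin{lem}\label{lem:weyl}
Fix $N\ge1$ and consider~\eqref{eq:R} for $n\ge N$, with all $\sigma_n=1$.
\begin{enumerate}
\item[(i)] For $\eps<1$ and $\lm\notin[\nu_N,\infty)$ there is a decaying solution $f\ne0$, unique up to a factor. It decays exponentially and can be chosen locally analytic in $(\eps,\lm)$. The \emph{Weyl function} $m_\eps=f_N/f_{N-1}$ is meromorphic in $\lm$, and $m_\eps(\bar\lm)=\overline{m_\eps(\lm)}$.
\item[(ii)] For $\eps\le1$ and $\lm\notin[0,\infty)$ the decaying solution again exists and is unique up to a factor. The function $m_\eps$ is analytic there and maps $\dC_+$ to $\dC_+$. As $\eps\to1-$, $m_\eps\to m_1$ locally uniformly. As $|\lm|\to\infty$, $m_\eps(\lm)\to0$ uniformly in $\eps$.
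\end{enumerate}
\end{lem}

\begin{proof}
(i) For $n\ge N'$ with $N'$ large, \eqref{eq:R} expresses $c_n$ through $c_{n\pm1}$ with coefficients whose moduli sum to at most a constant less than $1$. We prescribe $c_{N'-1}=1$ and apply the contraction principle in $\ell^\infty$ with the weights $e^{\pm\delta n}$, $\delta$ small. This gives uniqueness, exponential decay and analyticity. The solution is then extended backwards.

(ii) Let $\sfA_\eps(\lm)$ be the Jacobi operator in $\ell^2(\{n\ge N\})$ with diagonal entries $2r_ng_n^2$ and off-diagonal entries $-\eps n$. By Carleman's criterion it is a bounded perturbation of a self-adjoint operator, and finite sequences form a core. Since $\sqrt n+\sqrt{n+1}\le2\sqrt{\nu_n}$, we have for $c=gv$
\begin{equation}\label{eq:forms}
\begin{split}
\Im(\sfA_\eps v,v)&=2\sum\Im r_n\,|c_n|^2,\\
\Re(\sfA_\eps v,v)&\ge2\sum(\Re r_n-\sqrt{\nu_n})|c_n|^2 .
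\end{split}
\end{equation}
Note that $2g_n^2(r_n-\sqrt{\nu_n})\to-\lm$. So $|(\sfA_\eps v,v)|\ge{\rm const}\,\|v\|^2$, by the first relation if $\Im\lm\neq0$ and by the second if $\Re\lm<0$. The same holds for the adjoint. Hence $\sfA_\eps^{-1}$ is bounded uniformly in $\eps\le1$ and locally uniformly in $\lm$.

The decaying solution with $f_{N-1}=1$ is given by $\sfA_\eps v=\eps Ng_{N-1}^{-1}\delta_N$, where $\delta_N$ is the first basis vector. For finite $v'$ we have $(\sfA_\eps-\sfA_1)v'\to0$. Thus $\sfA_\eps^{-1}\to\sfA_1^{-1}$ strongly, and $m_\eps\to m_1$ by Vitali's theorem. Finally, $(\sfA_\eps v,v)=\eps\sqrt N\,\overline{m_\eps}$. By~\eqref{eq:forms}, $\Im m_\eps>0$ in $\dC_+$ and $2|m_\eps|\le\sqrt N/|\Im r_N|$. For $\Re\lm<0$ we also get $2|m_\eps|\le\sqrt N/(\Re r_N-\sqrt{\nu_N})$. These two bounds give the last claim.
\end{proof}

For $N$ larger than $M$ and than all elements of $E$, the resonances in $Z_E$ or $\Omega_{E,M}$ are therefore the zeros of $W(f,p^E)$. Their \emph{multiplicity} is the order of the zero.

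We shall also need the resolvent; cf.~\cite[Sec.~6]{NS06}. Let $\eps>0$, $\lm\notin\dR$, and let $f\neq0$ be a decaying solution of~\eqref{eq:R} for $n\ge1$ with $E=\varnothing$. Then $W(f,p)\ne0$, because $\Op_\eps$ is self-adjoint. Let $\mathsf h$ be $-\dd^2/\dd x^2$ with the Dirichlet condition at $x=0$. Direct substitution shows that for $\psi\in\cD$
\begin{equation}\label{eq:krein}
\begin{gathered}
\big((\Op_\eps-\lm)^{-1}\psi\big)_n=(\mathsf h+\nu_n-\lm)^{-1}\psi_n+(-1)^nc_n(\lm)e^{-r_n|x|},\\
c_n(\lm)=\sum_l(-1)^lG_{nl}\int_\dR e^{-r_l|x|}\psi_l\,\dd x,\qquad G_{nl}=\frac{f_{\max(n,l)}\,p_{\min(n,l)}}{W(f,p)} .
\end{gathered}
\end{equation}
By Lemma~\ref{lem:weyl}\,(ii) the resolvents converge weakly as $\eps\to1-$. Hence $\Op_\eps\to\Op_1$ in the strong resolvent sense.

\section{The near-critical regime: $\eps\to1-$}\label{sec:two}

For $\eps=1$ and $\lm=\mu>0$, Lemma~\ref{lem:laguerre} provides solutions $h^+$ and $h^-=\overline{h^+}$ of~\eqref{eq:comp}. They are continuous in $\mu$, are $O(n^{-1/4})$ locally uniformly in $\mu$, and satisfy
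\begin{equation}\label{eq:h}
h_n^\pm=n^{-1/4}\big(e^{\pm\ii\vartheta_n}+o(1)\big),\qquad W(h^+,h^-)=-2\ii\sqrt\mu .
\end{equation}

\begin{lem}\label{lem:jost}
Let $\eps=1$ and $\lm=\mu+\ii0$ with $\mu>0$. Then~\eqref{eq:R}, $n\ge1$, has solutions $f_n^\pm=e^{\pm\ii\vartheta_n}+o(1)$, continuous in $\mu$, with $W(f^+,f^-)=-2\ii\sqrt\mu$. The sequences $v^\pm=f^\pm/g$ satisfy
\begin{equation}\label{eq:pair}
W_n(v^\pm,h^\pm)\to0,\qquad W_n(v^\pm,h^\mp)\to\mp2\ii\sqrt\mu,\qquad n\to\infty.
\end{equation}
If $\nu_N>\mu$, then $f_n^-=\overline{f_n^+}$ for $n\ge N-1$, and $c=\alpha f^++\beta f^-$ satisfies
\begin{equation}\label{eq:flux}
\sqrt N\,\Im(c_N\bar c_{N-1})=\sqrt\mu\,\big(|\alpha|^2-|\beta|^2\big).
\end{equation}
\end{lem}

\begin{proof}
For a solution $v$ of~\eqref{eq:V} and large $n$, write $v_l=\alpha_nh_l^++\beta_nh_l^-$ for $l=n-1,n$. The coefficients $\alpha_n$ and $\beta_n$ are fixed multiples of $W_n(v,h^-)$ and $W_n(v,h^+)$. By~\eqref{eq:dW}, the vector $(\alpha_n,\beta_n)$ is multiplied at each step by a matrix $I+O(n^{-3/2})$. The product of these matrices converges, locally uniformly in $\mu$, to an invertible matrix. We choose $v^+$ and $v^-$ with the limits $(1,0)$ and $(0,1)$ and extend them backwards by~\eqref{eq:R}. This gives the asymptotics, \eqref{eq:pair} and the Wronskian. For $n\ge N$ the recurrence is real, so $f^-=\overline{f^+}$. Computing $W(c,\bar c)$ gives~\eqref{eq:flux}.
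\end{proof}

Thus $p^E=A_Ef^++B_Ef^-$, which is~\eqref{eq:AB}. Formula~\eqref{eq:Phi} follows from~\eqref{eq:flux} and~\eqref{eq:green}.

The next lemma supplies the uniformity in $\eps$, and it spares us any analysis of the turning point at $n\approx\mu/\om^2$. It rests on an identity of Dombrowski--Nevai type~\cite{DN86}. Write either~\eqref{eq:V} or~\eqref{eq:comp}, with $\lm=\mu$ real, as $\eps(n+1)v_{n+1}+\eps nv_{n-1}=d_nv_n$. For a real solution and large $n$ put
\[
\xi_n=\sqrt{d_n}\,v_n,\qquad b_n=\frac{\eps n}{\sqrt{d_nd_{n-1}}},\qquad F_n(v)=b_n^2(\xi_n^2+\xi_{n-1}^2)-b_n\xi_n\xi_{n-1}.
\]

\begin{lem}\label{lem:tail}
Let $\mu$ range over a compact subset of $(0,\infty)$ and let $\eps\in[\frac12,1]$. There are constants $n_0$ and $C$ such that, for both recurrences:
\begin{enumerate}
\item[(i)] if $\eps<1$ and $v\in\ell^2$, then $\sum_{l\ge n}v_l^2/l\le CF_n(v)$ for all $n\ge n_0$;
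\item[(ii)] if $\eps=1$, then $F_n(v)\to0$ as $n\to\infty$ for every real solution $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The recurrence reads $\xi_n=b_{n+1}\xi_{n+1}+b_n\xi_{n-1}$. It implies
\[
F_n-F_{n+1}=(b_n^2-b_{n+1}^2)\,\xi_n^2 .
\]
In the two cases $4b_n^2/\eps^2$ equals $n((n-\mu)^2-\frac14)^{-1/2}$ and $4n^2((2n-\mu)^2-1)^{-1}$. Both are analytic in $1/n$ and equal $1+\mu/n+O(n^{-2})$. Hence $b_n^2-b_{n+1}^2\ge{\rm const}\cdot n^{-2}$ for $n\ge n_0$, with a positive constant.

In case (i) the solution decays exponentially; for~\eqref{eq:comp} this follows as in Lemma~\ref{lem:weyl}\,(i). Summing the identity proves the claim.

In case (ii) we have $\xi_n=O(n^{1/4})$ by~\eqref{eq:h} and Lemma~\ref{lem:jost}, and $2b_n=1+O(1/n)$. Therefore
\[
F_n=b_n^2(\xi_n-\xi_{n-1})^2+O(n^{-1/2}),\qquad\xi_{n+1}-2\xi_n+\xi_{n-1}=O(n^{-3/4}).
\]
So the non-increasing sequence $F_n$ has a limit $F_\infty\ge0$. If $F_\infty>0$, then $\xi_n-\xi_{n-1}$ has a non-zero limit. This contradicts $\xi_n=O(n^{1/4})$.
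\end{proof}

Now fix $N\ge1$ and $\mu_0\in(0,\nu_N)$, and take $f^\pm$ at $\mu_0$. For $\eps<1$ define $s_\eps(\lm)\in\dC\cup\{\infty\}$ through the decaying solution $f$ at $(\eps,\lm)$:
\begin{equation}\label{eq:s}
(f_{N-1},f_N)\parallel(f^+_{N-1},f^+_N)+s_\eps(\lm)\,(f^-_{N-1},f^-_N).
\end{equation}
Put $m^+=f_N^+/f_{N-1}^+$, which lies in $\dC_+$ by~\eqref{eq:flux}. Then $s_\eps$ is a unimodular multiple of $(m_\eps-m^+)/(m_\eps-\overline{m^+})$. Hence $s_\eps$ is meromorphic, $|s_\eps|<1$ in $\dC_+$, and $s_\eps(\bar\lm)=1/\overline{s_\eps(\lm)}$.

\begin{prop}\label{prop:two}
The chordal distance between $s_\eps(\lm)$ and $e^{\ii\lm T}$ tends to zero as $\eps\to1-$ and $\lm\to\mu_0$ in $\dC$, jointly and at arbitrary relative rates.
\end{prop}

\begin{proof}
\emph{Step 1: real $\lm$.} It suffices to consider sequences $\eps_j\to1$ and $\mu_j\to\mu_0$ along which $e^{\ii\mu_jT}$ has a limit $q$. Let $v^j$ and $h^j$ be real $\ell^2$-solutions of~\eqref{eq:V} and~\eqref{eq:comp}, normalised so that $(v^j_{N-1},v^j_N)$ and $(h^j_0,h^j_1)$ are unit vectors. Along a subsequence they converge termwise to non-zero solutions $v$ and $h$ of the critical recurrences at $\mu_0$. By Lemma~\ref{lem:meixner}, $h\parallel h^++qh^-$. By~\eqref{eq:dW} and Lemma~\ref{lem:tail}\,(i), for $n\ge n_0$,
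\[
|W_n(v^j,h^j)|=\Big|\sum_{l\ge n}V_lv_l^jh_l^j\Big|\le C\sqrt{F_n(v^j)F_n(h^j)},
\]
with $C$ independent of $j$ and $n$. We first let $j\to\infty$ and then $n\to\infty$. Lemma~\ref{lem:tail}\,(ii) gives $W_n(v,h)\to0$. Writing $v=\alpha v^++\beta v^-$, we obtain $\beta=q\alpha$ from~\eqref{eq:pair}. Hence $s_{\eps_j}(\mu_j)\to q$.

\emph{Step 2: complex $\lm$.} The function $s_\eps(\lm)-e^{\ii\lm T}$ is analytic and bounded by $2$ in $\dC_+$. Given $\eta>0$, Step~1 yields an interval $I$ around $\mu_0$ on which its modulus is at most $\eta$ for all $\eps$ close to $1$. By the Poisson formula its modulus in $\dC_+$ is at most $\eta$ plus twice the harmonic measure of $\dR\setminus I$. This measure tends to zero as $\lm\to\mu_0$. The case $\lm\in\dC_-$ follows by reflection, since $w\mapsto1/\bar w$ preserves the chordal distance.
\end{proof}

\begin{cor}\label{cor:m1}
The function $m_1$ extends continuously from $\dC_+$ to $(0,\nu_N)$, with the boundary values $f_N^+/f_{N-1}^+$.
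\end{cor}

\begin{proof}
Let $\lm_j\to\mu_0$ in $\dC_+$. Choose $\eps_j\to1$ so fast that $e^{\ii\lm_jT}\to0$ and $m_{\eps_j}(\lm_j)-m_1(\lm_j)\to0$. Then $s_{\eps_j}(\lm_j)\to0$, that is, $m_1(\lm_j)\to m^+$.
\end{proof}

\section{Localization of resonances}\label{sec:loc}

\begin{proof}[Proof of Theorem~\ref{thm:res}\,(i) and (ii)]
Let $N$ be large and put $D_\eps=p^E_N-m_\eps p^E_{N-1}$. Off $[0,\infty)$ the resonances are the zeros of $D_\eps$.

\emph{Step 1: away from the half-line.} Induction in~\eqref{eq:R} shows that
\begin{equation}\label{eq:growth}
|p^E_{n+1}/p^E_n|\to\infty\quad\text{as }|\lm|\to\infty,\qquad n<N,
\end{equation}
uniformly in $\eps\le1$. Since $m_\eps\to0$, the function $D_\eps$ has no zeros outside a fixed disc. In particular $D_1$ does not vanish identically. Lemma~\ref{lem:weyl}\,(ii) and Hurwitz's theorem give the convergence to $\cR_E(1)$.

By Corollary~\ref{cor:m1}, $D_1(\mu+\ii0)$ is a non-zero multiple of $W(f^+,p^E)=-2\ii\sqrt\mu\,B_E$. So the zeros of $B_E$ form a null set, by the Luzin--Privalov uniqueness theorem. On $I_M$ we have $\overline{p^E}=p^{E'}$, whence $A_E=\overline{B_{E'}}$, and the same conclusion holds for $A_E$.

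\emph{Step 2: the string.} Choose $\delta$ so that $A_EB_E\ne0$ on the closed $\delta$-neighbourhood $K'\subset I_M$ of $K$. In the chart $\Omega_{E,M}$, the boundary values of $D_1$ on $K'$ from above and from below are non-zero multiples of $B_E$ and $A_E$. After decreasing $\delta$, we may thus assume that $D_1\neq0$ for $\Re\lm\in K'$ and $0<|\Im\lm|\le\delta$.

Let $\mu_0\in K'$. Define $\tau_\eps(\lm)$ by~\eqref{eq:s} with $p^E$ in place of $f$. The resonances near $\mu_0$ are the solutions of $s_\eps=\tau_\eps$, and the multiplicities agree. By continuity of the finite recurrence,
\begin{equation}\label{eq:tau}
\tau_\eps(\lm)\to B_E(\mu_0)/A_E(\mu_0),\qquad(\eps,\lm)\to(1,\mu_0).
\end{equation}
Take any sequence of pairs $(\eps,j)$ with $\eps\to1$ and $2j\om\to\mu_0$, and put $\lm=2j\om+\om z$. By Proposition~\ref{prop:two},
\[
s_\eps(\lm)-\tau_\eps(\lm)\to e^{\ii\pi z}-1/\rho_E(\mu_0)
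\]
locally uniformly in $z\in\dC$. By Hurwitz's theorem, the disc of radius $\frac12$ around $z_0=\frac\ii\pi\log\rho_E(\mu_0)$ eventually contains exactly one zero, which is simple and tends to $z_0$. As $K'$ is compact and the sequence was arbitrary, this proves~\eqref{eq:string} uniformly in $j$. Continuity in $\eps$ follows from simplicity and uniqueness.

Conversely, consider a convergent sequence of resonances with $\eps\to1$, $\Re\lm\in K$ and $|\Im\lm|\le\delta$. By the choice of $\delta$, its limit $\mu_0$ is real. Proposition~\ref{prop:two} and~\eqref{eq:tau} give $e^{\ii\lm T}\to1/\rho_E(\mu_0)$. So $\lm=2j\om+\om(z_0+o(1))$ for suitable integers $j$, and eventually $\lm=\lm_j^E$. This proves (i).

\emph{Step 3: accumulation.} By~\eqref{eq:Phi} and~\eqref{eq:string}, the string lies in $Z_E^+$ where $\Phi_E<0$. Also $\Omega_{E,-1}\subset Z_E$. So a dense subset of $[0,\nu_0]\cup\{\Phi_E<0\}$ consists of accumulation points, and hence the whole set does. Now let resonances in $Z_E^+$ converge to some $\mu_0>0$. Relation~\eqref{eq:tau} holds in $\dC_+$ for every such $\mu_0$, and $|\tau_\eps|=|s_\eps|<1$ at the resonances. Thus $|B_E|\le|A_E|$ and $\Phi_E(\mu_0)\le0$. The half $Z_E^-$ is covered by symmetry.
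\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}\,(iii)]
We freeze the coefficients near $n=L$. This leads to a sign-indefinite pencil similar to those in~\cite{DL14}. Let $\eps=1$, $\lm=Lz$ with $z\in\dC_+$, and $a=(1-z)^{1/2}\in\dC_-$. Consider the ratios
\[
t_j=f_{L+j+2}/f_{L+j+1},\qquad\tilde t_j=p_{L-j-1}/p_{L-j},\qquad j\ge0 .
\]
For $j<L$ they lie in $\dC_+$, by Lemma~\ref{lem:weyl}\,(ii) and~\eqref{eq:green}. By~\eqref{eq:R}, any termwise limit of either sequence as $L\to\infty$ satisfies $t_j=\Theta(t_{j+1})$, where $\Theta(t)=1/(2a-t)$. The M\"obius map $\Theta$ has an attracting fixed point $\zeta\in\dC_+$, with $\zeta+\zeta^{-1}=2a$, and a repelling one $\zeta^{-1}\in\dC_-$. Its iterates tend to $\zeta$ uniformly on $\overline{\dC_+}\cup\{\infty\}$. Hence $t_0,\tilde t_0\to\zeta$, locally uniformly in $z$ by Montel's theorem.

The equations with $n=L$ and $n=L+1$ show that $\lm\in\cR_E(1)$ whenever
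\[
\big(2r_L+\sqrt L\,\tilde t_0\big)\big(2r_{L+1}+\sqrt{L+2}\;t_0\big)=L+1 .
\]
After division by $L$ this converges to the equation $(2a+\zeta)^2=1$, whose left-hand side is not constant. It is satisfied by $\zeta=(1+\sqrt7\,\ii)/4$ and $a=(3-\sqrt7\,\ii)/8$, that is, at $z=(31+3\sqrt7\,\ii)/32$. Hurwitz's theorem completes the proof.
\end{proof}

\section{Poles emerging from the continuous spectrum}\label{sec:birth}

Let $\mu\in I_M\subset\Omega_{E,M}$, $M\ge0$. For $n\le M+1$ we have $p^E_n=(-\ii)^na_n$, where the real numbers $a_n$ are given by
\begin{equation}\label{eq:a}
a_0=1,\qquad\eps\sqrt{n+1}\,a_{n+1}=2\sigma_nk_na_n+\eps\sqrt n\,a_{n-1}.
\end{equation}
Multiplying by $a_n$ and summing, we get
\begin{equation}\label{eq:aa}
\eps\sqrt{M+1}\,a_Ma_{M+1}=2\sum_{n\le M}\sigma_nk_na_n^2 .
\end{equation}
For $\eps<1$ let $f$ be the decaying solution of~\eqref{eq:R} for $n\ge M+1$. It can be taken real.

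\begin{lem}\label{lem:real}
Let $\eps<1$. The point $\mu$ is a resonance if and only if $a_l=f_l=0$ for $l=M$ or for $l=M+1$.
\end{lem}

\begin{proof}
The condition $W(f,p^E)=0$ reads $-\ii a_{M+1}f_M=a_Mf_{M+1}$, so both sides vanish. It remains to note that $(a_M,a_{M+1})\ne0$ and $(f_M,f_{M+1})\ne0$.
\end{proof}

Thus a pole passes through the continuous spectrum exactly when a real resonance of the finite system of modes $n<l$ meets a bound state of the modes $n>l$.

\begin{proof}[Proof of Theorem~\ref{thm:birth}\,(ii)]
First we show that $\Phi_E(\nu_{M+1})\ne0$ for $M\ge0$. At this point, with $\eps=1$, we have $k_n=\sqrt{M+1-n}$. The numbers $P_n=\sqrt{n!}\,a_n$ satisfy $P_{n+1}=2\sigma_nk_nP_n+nP_{n-1}$, so they are algebraic integers. Induction in the ring of algebraic integers gives
\[
P_l\equiv1\pmod2\quad\text{for even }l,\qquad P_l\equiv2k_{l-1}\pmod4\quad\text{for odd }l.
\]
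For odd $l\in\{M,M+1\}$ we have $k_{l-1}\in\{\sqrt2,1\}$, and $k_{l-1}/2$ is not an algebraic integer. Hence $P_MP_{M+1}\neq0$, and~\eqref{eq:aa} gives the claim.

The function $\Phi_E$ is continuous, and analytic between the thresholds. So its zeros in $(\nu_0,\infty)$ are isolated. It equals $-k_0$ on $I_0$, since $0\in E$, and it is positive for large $\mu$ by~\eqref{eq:growth}. Therefore $\mu_*$ exists, and $|A_E|=|B_E|\ne0$ there.

Apply Theorem~\ref{thm:res}\,(i) to a small interval $K$ around $\mu_*$ containing no other zero of $\Phi_E$. As $\eps$ increases, $2j\om$ runs through $K$ from right to left. By~\eqref{eq:Phi} and~\eqref{eq:string}, for large $j$ the continuous curve $\lm_j^E(\eps)$ starts in $Z_{E'}^-$ and ends in $Z_E^+$. At every crossing $|\rho_E(2j\om)|=1+o(1)$, whence $2j\om\to\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birth}\,(i)]
Here $a_1=-2k_0/\eps$. The sum in~\eqref{eq:aa} is negative for $M=0$. For $M\ge2$ it is at least $k_0(4k_0k_1/\eps^2-1)>0$. By Lemma~\ref{lem:real}, only $M=1$ and $l=2$ are possible. In $\Omega_{\{0\},1}$ the resonance condition is $m+\ii\alpha=0$, where
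\[
m=\frac{f_2}{f_1},\qquad\alpha=\frac{a_2}{a_1}=\frac1{\sqrt2\,\eps}\Big(2k_1-\frac{\eps^2}{2k_0}\Big).
\]
Now $\alpha=0$ means $4k_0k_1=\eps^2$, that is, $\mu=\mu_\eps$. The condition $f_2=0$ means that $\{(-1)^nf_ne^{-r_n|x|}\}_{n\ge3}$ is an eigenfunction of the truncated Hamiltonian. This proves the criterion.

At such a point $\alpha_\lm>0$ and $\alpha_\eps<0$, where the subscripts denote derivatives. Normalise $f_1=1$, differentiate~\eqref{eq:R}, multiply by $f_n$ and sum over $n\ge2$. This gives
\[
\sqrt2\,\eps\,m_\lm=\sum_{n\ge2}\frac{f_n^2}{r_n}>0,\qquad\sqrt2\,\eps\,\partial_\eps m=\frac2\eps\sum_{n\ge2}r_nf_n^2>0 .
\]
So the zero is simple, and by the implicit function theorem
\[
\Im\frac{\dd\lm}{\dd\eps}=\frac{\alpha_\lm\,\partial_\eps m-\alpha_\eps m_\lm}{m_\lm^2+\alpha_\lm^2}>0 .
\]
All crossings are thus transversal and directed into $Z_{\{0\}}^+$. In particular they are isolated in $(0,1)$. There are none for small $\eps$, because the truncated recurrence is then diagonally dominant.

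Part (ii) applies with $\mu_*=\mu_1=(4+\sqrt5)/4$. Each $\lm_j^E$ with large $j$ crosses exactly once, since all crossings have the same direction. By Theorem~\ref{thm:res}\,(i) there are no other crossings for $\eps$ near $1$. At the crossing, \eqref{eq:string} and $\mu_\eps=\mu_1+O(\om^2)$ give $\mu_1/\om=2j-\pi^{-1}\arg\rho_E(\mu_1)+o(1)$. Up to a shift of the index, this is the claimed formula.
\end{proof}

\section{Scattering and time evolution}\label{sec:dyn}

In this section $E=\varnothing$, so that $\varphi=f^-+\rho f^+$.

\begin{lem}\label{lem:G}
Fix $n\ge l$ and put $q=e^{\ii\lm T}$. As $\eps\to1-$,
\begin{equation}\label{eq:G}
G_{nl}(\lm)=\frac\ii{2\sqrt\mu}\Big(f_n^+(\mu)+\sum_{j\ge1}q^j\rho(\mu)^{j-1}\varphi_n(\mu)\Big)\varphi_l(\mu)+o(1).
\end{equation}
This holds for $\lm=\mu+\ii0$, locally uniformly in $\mu>\nu_0$, and for $\lm=\mu+\ii\om$, locally uniformly in $\mu>0$.
\end{lem}

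\begin{proof}
In both cases $|\rho q|$ stays below a constant less than $1$. Take a sequence with $\mu\to\mu_0$ and choose $N>n$ with $\nu_N>\mu_0$. By Proposition~\ref{prop:two} we can normalise $f$ so that $f=f^++qf^-+o(1)$ at the indices $N-1$ and $N$, and hence at all lower ones. Then $W(f,p)=-2\ii\sqrt\mu\,B_\varnothing(1-\rho q)+o(1)$. It remains to insert
\[
\frac{f^++qf^-}{1-\rho q}=f^++\frac{q}{1-\rho q}\,\varphi
\]
into~\eqref{eq:krein}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}\,(i)]
Put $c_n=k_n^{-1/2}(\mathfrak a_n+\mathfrak b_n)$ for $n\le M$, and $\mathfrak a_n=0$ for $n>M$. The matching conditions become
\[
2r_nc_n-\eps\big(\sqrt{n+1}\,c_{n+1}+\sqrt n\,c_{n-1}\big)=-4\ii\sqrt{k_n}\,\mathfrak a_n .
\]
Since $\Phi_\varnothing$, and its analogue for $\eps<1$, are positive, the homogeneous problem has only the zero solution. Therefore
\[
(S_\eps)_{nl}=-\delta_{nl}-4\ii\sqrt{k_nk_l}\,G_{nl}(\mu+\ii0),
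\]
where for $\eps=1$ the function $G$ is built from $f^+$. For $\eps<1$ we multiply the equation by $\bar c_n$, sum, and take imaginary parts. This gives $|\mathfrak b|=|\mathfrak a|$.

Formula~\eqref{eq:S} now follows from~\eqref{eq:G}, and $|\sft|^2=1-|\rho|^2$ follows from~\eqref{eq:Phi}. For fixed $\mu$, every $q$ with $|q|=1$ is a limit point of $e^{\ii\mu T}$. So $S=S_1+q(1-\rho q)^{-1}\sft\sft^\top$ is unitary for all such $q$. Averaging $S^*S=I$ over the circle yields $S_1^*S_1+\bar\sft\,\sft^\top=I$. The weak-$*$ convergence follows from the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}\,(ii)]
Let first $\psi\in\cD$. Take $\chi\in C_0^\infty(0,\infty)$ with $0\le\chi\le1$, and put $u=e^{-\ii t\Op_\eps}\chi(\Op_\eps)\psi$. Choose $N$ so that $\operatorname{supp}\chi\subset(0,\nu_N)$ and $\psi_n=0$ for $n\ge N$. Let $\Pi_N$ be the projection onto the modes $n\ge N$.

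\emph{Step 1: damping.} With $\check\chi(s)=\frac1{2\pi}\int e^{-\ii s\mu}\chi(\mu)\,\dd\mu$, define
\[
\begin{split}
\Psi(s)&=\frac1{2\pi\ii}\int e^{-\ii s\mu}\chi(\mu)\,(\Op_\eps-\mu-\ii\om)^{-1}\psi\,\dd\mu\\
&=e^{-\om s}e^{-\ii s\Op_\eps}\int_{-\infty}^s e^{\om s'}\check\chi(s')e^{\ii s'\Op_\eps}\psi\,\dd s'.
\end{split}
\]
Since $t\to\infty$ and $\om t\le(\ell+1)\pi$, dominated convergence gives $\|e^{\om t}\Psi(t)-u\|\to0$. Moreover, $\ii\Psi'=(\Op_\eps-\ii\om)\Psi+\ii\check\chi\psi$. Put $C_n(s)=(-1)^n\Psi_n(s)|_{x=0}$. Integration by parts in the modes $n<N$ gives
\[
\Im\langle\Op_\eps\Psi,\Pi_N\Psi\rangle=-\Im\langle\Op_\eps\Psi,(I-\Pi_N)\Psi\rangle=\eps\sqrt N\,\Im(C_N\overline{C_{N-1}}).
\]
As $\Pi_N\psi=0$, it follows that
\begin{equation}\label{eq:balance}
e^{2\om t}\|\Pi_N\Psi(t)\|^2=2\eps\sqrt N\,\Im\int_{-\infty}^te^{2\om s}\,C_N(s)\overline{C_{N-1}(s)}\,\dd s .
\end{equation}

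\emph{Step 2: the echoes.} For $\lm=\mu+\ii\om$ we have $q=e^{-\pi}e^{\ii\mu T}$. By~\eqref{eq:krein}, \eqref{eq:G} and Plancherel's theorem, for $n=N-1,N$,
\[
C_n=\sum_{j\ge0}e^{-\pi j}C_{n,j}(\,\cdot-jT)+o(1)\quad\text{in }L^2(\dR).
\]
Here
\[
C_{n,j}(s)=\frac1{2\sqrt\pi}\int e^{-\ii s\mu}\mu^{-1/4}\chi\,(\cF\psi)\,c^{(j)}_n\,\dd\mu,
\]
with $c^{(0)}=f^+$ and $c^{(j)}=\rho^{j-1}\varphi$ for $j\ge1$. These functions do not depend on $\eps$ and are bounded in $L^2(\dR)$ uniformly in $j$.

Insert this into~\eqref{eq:balance}, where the weight is at most $e^{2\pi(\ell+1)}$. Products of terms with different $j$ vanish in the limit, since $T\to\infty$. So do the terms with $j>\ell$, since $t-jT\to-\infty$. For $j\le\ell$ the weight cancels the factor $e^{-2\pi j}$, and the integral converges to $\int_\dR C_{N,j}\overline{C_{N-1,j}}\,\dd s$. By Plancherel's theorem and~\eqref{eq:flux},
\begin{equation}\label{eq:high}
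\begin{split}
\lim_{\eps\to1-}\|\Pi_Nu\|^2&=\int\chi^2|\cF\psi|^2\Big(1+\sum_{j=1}^\ell|\rho|^{2j-2}\big(|\rho|^2-1\big)\Big)\dd\mu\\
&=\int\chi^2|\rho|^{2\ell}|\cF\psi|^2\,\dd\mu .
\end{split}
\end{equation}

\emph{Step 3: localization.} Let $\psi'\in\cD$. The Dirichlet term in~\eqref{eq:krein}, paired with $\psi'$, is continuous up to the real axis. So~\eqref{eq:G} gives
\[
\langle\Psi(t),\psi'\rangle=\sum_{j\ge0}e^{-\pi j}\int e^{-\ii(t-jT)\mu}\beta_j(\mu)\,\dd\mu+o(1),
\]
with $\eps$-independent functions $\beta_j$ bounded in $L^1$. Since $|t-jT|\to\infty$ for every $j$, we conclude that $u\to0$ weakly. The norms $\|\Op_\eps u\|$ are bounded, so each $u_n$ is bounded in $H^2(\dR\setminus\{0\})$. By Rellich's theorem, $\mathbf 1_{|x|<R}\,u_n\to0$ for every $n$.

Next, let $\eta(x)\in[0,1]$ be smooth, vanish near $0$, and equal $1$ for $|x|\ge R$. Then
\[
\Re\big((\Op_\eps u)_n,\eta^2u_n\big)=\|(\eta u_n)'\|^2+\nu_n\|\eta u_n\|^2-\|\eta'u_n\|^2 .
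\]
Summing over $n\ge N$ gives $\|\mathbf 1_{|x|\ge R}\,\Pi_Nu\|^2\le C/N$, with $C$ independent of $\eps$ and $N$. As~\eqref{eq:high} holds for all large $N$, the quantity $\|\mathbf 1_{|x|<R}\,u\|^2$ converges to the right-hand side of~\eqref{eq:high}.

\emph{Step 4: removing the cut-off.} Strong resolvent convergence gives $\|\psi-\chi(\Op_\eps)\psi\|\to\|\psi-\chi(\Op_1)\psi\|$. By Proposition~\ref{prop:known}\,(ii), this tends to zero as $\chi$ increases to $\mathbf 1_{(0,\infty)}$. Hence~\eqref{eq:decay} holds on $\cD$. Taking $\ell=0$ shows that $\|\cF\psi\|\le\|\psi\|$, and~\eqref{eq:decay} extends to $\cH$ by density.

Finally, let $t_j\to+\infty$. Choose $\eps_j\to1$ so that $T\ge2t_j$ and $\|e^{-\ii t_j\Op_{\eps_j}}\psi-e^{-\ii t_j\Op_1}\psi\|\to0$. Then~\eqref{eq:decay} with $\ell=0$ gives the last claim.
\end{proof}

\section{Bound states across the transition}\label{sec:bound}

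\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Write $\om=\fre|\om|$, where $\fre=1$ for $\eps<1$ and $\fre=-\ii$ for $\eps>1$. Let $\lm=\om z$ with $|z|\le2J+1$. Put $\zeta=(1-\om)/\eps$, so that $|\zeta|\le1$ and $\zeta^2=\frac{1-\om}{1+\om}$. With $v_n=\zeta^nw_n$ and $\varpi_n=n(w_n-w_{n-1})$, equation~\eqref{eq:V} becomes
\begin{equation}\label{eq:L}
(\cL w)_n:=(1-\om)\varpi_{n+1}-(1+\om)\varpi_n-\big(\om(1-z)+V_n(\om z)\big)w_n=0 .
\end{equation}
In this section $x=|\om|n$ and $Y_n=(w_n,\varpi_{n+1})$. On compact subsets of $x>0$, the recurrence for $Y_n$ is, up to local errors $O(|\om|^2)$, Euler's scheme with step $|\om|$ for
\begin{equation}\label{eq:ode}
(xw')'-2\fre\,xw'=\Big(\fre(1-z)+\frac1{8x}\Big)w .
\end{equation}
So a family of solutions $Y_n$ that is bounded at one value of $x$ has subsequences converging to $(w,xw')$, where $w$ solves~\eqref{eq:ode}. Put
\[
\gamma=8^{-1/2},\qquad a=\gamma+\frac{1-z}2,\qquad b=1+2\gamma,\qquad\alpha=\frac{z-1}2 .
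\]
The substitution $w=x^\gamma y(2\fre x)$ turns~\eqref{eq:ode} into Kummer's equation with parameters $a$ and $b$; see~\cite[Ch.~13]{DLMF}.

\emph{Step 1: the regular solution.} Let $w$ solve~\eqref{eq:L} for $n\ge0$ with $w_0=1$, and let $w^0$, $Y^0$ correspond to $\om=0$. Then
\[
Y^0_n=\big(I+n^{-1}\mathsf K+O(n^{-2})\big)Y^0_{n-1},\qquad\mathsf K=\begin{pmatrix}0&1\\1/8&0\end{pmatrix},
\]
and $\mathsf K$ has the eigenvalues $\pm\gamma$. By the discrete Levinson theorem~\cite{BL87}, this system has solutions $n^{\pm\gamma}((1,\pm\gamma)+o(1))$. So $n^{-\gamma}Y_n^0\to C_0(1,\gamma)$ for some $C_0$.

We claim that $C_0\neq0$. The numbers $e_n=g_n^2/\sqrt{\nu_n}$ tend to $1$, and $e_ne_{n-1}=n(n^2-\frac14)^{-1/2}$ decreases. Thus $e_{n+1}<e_{n-1}$, so that $e_n>1$ and $V_n(0)>0$. Consequently $w_n^0\ge1$, which rules out $C_0=0$.

For $\om\ne0$, the transfer matrices and the initial vector differ from those at $\om=0$ by $O(|\om|)$. In a norm that diagonalises $\mathsf K$, their products from $l\ge1$ to $n$ are bounded by $C(n/l)^\gamma e^{Cx}$. Duhamel's formula then gives $|Y_n-Y_n^0|\le Cxe^{Cx}n^\gamma$. Hence every limit of $|\om|^\gamma w_n$ solves~\eqref{eq:ode} and is asymptotic to $C_0x^\gamma$ as $x\to0$. Therefore
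\begin{equation}\label{eq:M}
|\om|^\gamma w_n\to C_0\,x^\gamma\,{}_1F_1(a;b;2\fre x).
\end{equation}

\emph{Step 2: the outgoing solution.} Expansion in $1/n$ gives
\[
\cL n^\beta\sim\om(z-1-2\beta)n^\beta+\sum_{i\ge1}\kappa_in^{\beta-i},
\]
with $\kappa_i$ polynomial in $\om$, $z$ and $\beta$. Thus
\[
|\om|^{-1}\cL x^{\alpha-l}\sim2l\fre\,x^{\alpha-l}+\sum_{i\ge1}\kappa_i|\om|^{i-1}x^{\alpha-l-i}.
\]
For any $L$ we can therefore determine $\tilde w=\sum_{l<L}\tilde c_l\,x^{\alpha-l}$ recursively, with $\tilde c_0=1$, so that
\[
\cL\tilde w=O\big(|\om|\,x^{\Re\alpha-L}\big),\qquad x\ge1,
\]
uniformly in $\om$ and $z$. The $\tilde c_l$ are polynomials in $z$. As $\om\to0$ they tend to the coefficients of the formal solution of~\eqref{eq:ode}.

To remove the residual, introduce $\eta_n=(w_n-w_{n-1})/\om$ and $X_n=(w_n-\frac{1-\om}2\eta_{n+1},\,\eta_{n+1})$. For $x\ge1$ we have $V_n/\om=O(1)$, and the equation $\cL w=F$ takes the form
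\[
X_{n-1}=\big(\operatorname{diag}(1,\zeta^2)+O(1/n)\big)X_n+O\big(|F_n|/x\big).
\]
The backward propagator from $l$ to $n\le l$ is bounded by $C(l/n)^{C}$, with $C$ depending only on $J$. For $F=-\cL\tilde w$ the source is $O(x^{\Re\alpha-L}/n)$. If $L$ is large enough, Duhamel's series from $+\infty$ converges and is $O(x^{\Re\alpha-L})$. We obtain an exact solution $w^{\rm out}=\tilde w+O(x^{\Re\alpha-L})$, analytic in $z$, with the same estimate for $\eta$. We extend it backwards to $n=0$.

Equation~\eqref{eq:ode} has solutions asymptotic to $x^\alpha$ and $e^{2\fre x}x^{-\alpha-1}$ at infinity. For large $L$, none of its non-zero solutions is $O(x^{\Re\alpha-L})$. This identifies the limit:
\begin{equation}\label{eq:U}
w_n^{\rm out}\to(2\fre)^a\,x^\gamma\,U(a,b,2\fre x).
\end{equation}

\emph{Step 3: the poles.} The sequence $f_n=g_n\zeta^nw_n^{\rm out}$ is decaying if $\eps<1$. For $\eps>1$ it is decaying if $\Re z<0$, which means $\lm\in\dC_+$. Hence~\eqref{eq:krein} provides the meromorphic continuation. Its poles are exactly the zeros of $W(f,p)$. Indeed, at such a zero $f\parallel p$, so that $f_0\ne0$ and $G_{00}$ has a pole.

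We evaluate the Wronskian at $x=1$, where $\zeta^{2n}\to e^{-2\fre}$. By~\eqref{eq:M}, \eqref{eq:U} and the formula for the Wronskian of Kummer's functions,
\[
g_0|\om|^\gamma\,W(f,p)\to C_0\,(2\fre)^{a+1-b}\,\frac{\Gamma(b)}{\Gamma(a)} .
\]
All bounds were uniform in $z$, so the convergence is locally uniform. The limit has simple zeros at $a=1-j$, that is, at $z=2j-1+2\gamma$, $j\in\dN$, and no others. Hurwitz's theorem completes the proof.
\end{proof}

\appendix
\section{The comparison recurrence}\label{app}

\begin{lem}\label{lem:laguerre}
Let $\eps=1$ and $\lm=\mu>0$, and put
\[
\tilde h_n=\frac{\ii\pi}{n!}\int_0^\infty e^{-t}t^nH_0^{(1)}\big(2\sqrt{\mu t}\big)\,\dd t,\qquad h^+=\pi^{-1/2}\mu^{1/4}e^{\mu/2}\,\tilde h,\qquad h^-=\overline{h^+}.
\]
Then $h^\pm$ solve~\eqref{eq:comp}, are continuous in $\mu$, are $O(n^{-1/4})$ locally uniformly in $\mu$, and satisfy~\eqref{eq:h}. Moreover,
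\begin{equation}\label{eq:h0}
\tilde h_0={\rm p.v.}\!\int_0^\infty\frac{e^{-t}\,\dd t}{t-\mu}+\ii\pi e^{-\mu},\qquad\tilde h_1=(1-\mu)\tilde h_0-1 .
\end{equation}
\end{lem}

\begin{proof}
These are the Laguerre functions of the second kind. The function $y=\ii\pi H_0^{(1)}(2\sqrt{\mu t})$ satisfies $(ty')'=-\mu y$, and $ty'\to-1$ as $t\to0$. Two integrations by parts give~\eqref{eq:comp} and the formula for $\tilde h_1$.

For $z>0$ we have $2K_0(2\sqrt{zt})=\int_0^\infty e^{-zu-t/u}\,\dd u/u$. Its integral against $e^{-t}$ equals $\int_0^\infty e^{-t}(t+z)^{-1}\dd t$. Continuation to $z=-\mu-\ii0$ gives $\tilde h_0$, and then~\eqref{eq:h0} gives the Wronskian.

The uniform bound follows from $|H_0^{(1)}(s)|\le Cs^{-1/2}$. For the asymptotics we use $H_0^{(1)}(s)\sim(2/\pi s)^{1/2}e^{\ii(s-\pi/4)}$. By the central limit theorem, $2\sqrt t-2\sqrt n$ is asymptotically standard normal under the law $e^{-t}t^n\dd t/n!$, and $(t/n)^{-1/4}\to1$ in mean. Hence $\tilde h_n=\sqrt\pi\,e^{-\mu/2}(\mu n)^{-1/4}(e^{\ii\vartheta_n}+o(1))$.
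\end{proof}

\begin{lem}\label{lem:meixner}
Let $\eps\to1-$ and $\mu\to\mu_0>0$ in such a way that $e^{\ii\mu T}\to q$. Let $h\ne0$ be the $\ell^2$-solution of~\eqref{eq:comp} with $\lm=\mu$. Then the line spanned by $(h_0,h_1)$ converges to the line spanned by $(h_0^++qh_0^-,\,h_1^++qh_1^-)$, taken at $\mu_0$.
\end{lem}

\begin{proof}
The Jacobi matrix with diagonal entries $2n+1$ and off-diagonal entries $-\eps n$ generates the Meixner polynomials with parameters $1$ and $\theta=\frac{1-\om}{1+\om}$; see~\cite[\S9.10]{KLS10}. Its spectral measure has the masses $(1-\theta)\theta^k$ at the points $t_k=(2k+1)\om$, $k\in\dN_0$. These masses equal $2\om\eta(t_k)$, where $\eta(t)=\eps^{-1}\theta^{t/(2\om)}$. The function $\eta$ converges to $e^{-t}$ together with its derivatives, and $\eta(t)\le2e^{-t}$ for $\eps\ge\frac12$.

For $\mu\ne t_k$ we can take as $h$ the first column of the resolvent. Then $\eps h_1=(1-\mu)h_0-1$ and
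\[
h_0=\sum_{t_k<2\mu}2\om\,\frac{\eta(t_k)-\eta(\mu)}{t_k-\mu}+\sum_{t_k\ge2\mu}\frac{2\om\,\eta(t_k)}{t_k-\mu}+\eta(\mu)\sum_{t_k<2\mu}\frac{2\om}{t_k-\mu}.
\]
The first two terms are Riemann sums. Together they converge to the principal value in~\eqref{eq:h0} at $\mu_0$. The last sum is an almost symmetric partial sum of the partial fraction expansion of the tangent, so it equals $\pi\tan(\mu T/2)+O(\om)$. Since $\tan(\mu T/2)\to\ii\frac{1-q}{1+q}$, we get
\[
h_0\to\frac{\tilde h_0+q\,\overline{\tilde h_0}}{1+q}\qquad\text{in }\dR\cup\{\infty\}.
\]
Together with~\eqref{eq:h0} this proves the claim. The case $\mu=t_k$ follows by continuity of the line in $\mu$.
\end{proof}

\end{document}
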